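\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Explicit Minimal Isometric Immersions\\ of Rational Flat $n$-tori into Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending a result of Bryant on $2$-tori, L\"u, Wang and Xie proved that every rational flat $n$-torus, suitably dilated, can be minimally and isometrically immersed into a round sphere. Their proof rests on Vorono\"i's theory of perfect forms. We write such an immersion down explicitly, using only Gram--Schmidt orthogonalization and the identity $(t^2-1)^2+4t^2=(t^2+1)^2$. The target sphere has dimension $4n-3$, and $2n+5$ can also be achieved; the previous bound was $n^2+n-1$. We also give self-contained proofs of their deformation theorem and of their bound on the irrationality degree, and show that this bound is not sharp when $n\geq 6$.
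\end{abstract}

\noindent{\bf MSC(2020): 53C42, 53C40, 11H06}

\section{Introduction}

Minimal isometric immersions of space forms into spheres are built from eigenfunctions of the Laplacian, by a theorem of Takahashi \cite{Takahashi}. For round spheres they are described by the theory of do Carmo and Wallach \cite{dCW}. For flat tori, already their existence is an arithmetic question about the lattice.

Call a flat torus \emph{rational} if the Gram matrix of its lattice is a real multiple of a rational matrix. Flat minimal surfaces in spheres were determined by Kenmotsu \cite{Kenmotsu} and Bryant \cite{Bryant}, and Bryant observed that, up to scale, the $2$-tori that occur are exactly the rational ones. In higher dimensions, L\"u, Wang and Xie found a variational description of minimal flat tori \cite{LWX1} and applied it to the existence problem \cite{LWX}. Later constructions of minimal flat tori, with other aims, can be found in \cite{CHY,LZ,Yakovlev}.

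The purpose of this paper is to give a short, constructive proof of the main theorem of \cite{LWX}, which states that rationality is sufficient in every dimension. We obtain it with an explicit target sphere.

\begin{mainthm}\label{thm-1}
After a suitable dilation, any rational flat $n$-torus has a homogeneous minimal isometric immersion into $\Sp^{4n-3}$.
\end{mainthm}

The task is to write the identity matrix as a nonnegative combination of matrices $\xi\xi^t$, where the $\xi$ are dual lattice vectors of equal length. The proof in \cite[Section 3]{LWX}, the only earlier one we know, applies Vorono\"i's covering of the positive definite cone twice to obtain a real solution that is stable under perturbation. It then uses the density of rational points on an ellipsoid, and concludes by the variational description. We replace all of these steps by one formula, \eqref{eq-key} below.

The ingredients of this formula are classical, and they have counterparts in \cite{LWX}. There the rational parametrization of a quadric is used to prove density, and rational diagonalization appears in a remark after the existence proof. For $n=2$, our configuration of three vectors occurs in a special family of examples in \cite[Section 6.1]{LWX}. The new observation is that $n-1$ such planar configurations sharing one vector solve the general problem exactly.

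The target dimension obtained in \cite{LWX} is $n^2+n-1$. Combined with Meyer's theorem on quadratic forms, our formula also gives $2n+5$ (Proposition~\ref{prop-meyer}). This is within $6$ of the best possible value, since a flat $n$-manifold has no isometric immersion into $\Sp^{2n-2}$ by a theorem of Cartan (see \cite{Moore}).

L\"u, Wang and Xie also discovered that irrational tori can occur when $n\geq3$. Our configuration gives an example that can be checked by hand (Example~\ref{ex-irr}). They bounded the degree of irrationality as follows.

\begin{mainthm}[\cite{LWX}]\label{thm-2}
Suppose that a flat $n$-torus, $n\geq2$, with Gram matrix $(q_{ij})$ has a minimal isometric immersion into a sphere. Then the field $K$ generated over $\Q$ by the ratios $q_{ij}/q_{11}$ satisfies
\[
[K:\Q]\leq (n-1)^{\lfloor (n-1)(n+2)/4\rfloor}.
\]
\end{mainthm}

Here we keep their idea of studying the determinant on two affine spaces of matrices. A Taylor expansion takes the place of the variational description, and a dimension count takes the place of intersection theory. The same count yields $[K:\Q]\leq 2^{(n-1)(n+2)/2}$ (Proposition~\ref{prop-two}). So the bound of Theorem~\ref{thm-2}, whose sharpness for $n\ge4$ is left open in \cite{LWX}, is not sharp for $n\geq6$.

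For completeness we include their third theorem. Its proof is essentially their convexity argument, and we claim no novelty for it.

\begin{mainthm}[\cite{LWX}]\label{thm-3}
Let $x:T^n\to\Sp^{2N-1}$ be a minimal isometric immersion of a flat torus on which the eigenvalue $n$ has multiplicity $2N$. Then $x$ is homotopic, through minimal isometric immersions, to a homogeneous one with image in a great sphere $\Sp^p$, $p<n^2+n$.
\end{mainthm}

Section~\ref{sec-pre} fixes notation and proves the standard criterion for minimality. Theorem~\ref{thm-1} is proved in Section~\ref{sec-rat}, using only Lemma~\ref{lem-suff}. Section~\ref{sec-irr} contains the irrational example, and Section~\ref{sec-deg} the proofs of Theorems~\ref{thm-3} and~\ref{thm-2}.

\section{Preliminaries}\label{sec-pre}

\subsection{Flat tori and dual lattices}

Let $T^n=\R^n/\Lambda$, where the lattice $\Lambda$ is generated by the rows of an invertible matrix $L$. Its Gram matrix is $Q=(q_{ij})=LL^t$. The dual lattice is
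\[
\Lambda^*=\{\xi\in\R^n \mid L\xi\in\Z^n\},
\]
where vectors are written as columns. It is generated by the columns of $L^{-1}$, so it has Gram matrix $Q^{-1}$. We write $V$ for the $\Q$-linear span of $\Lambda^*$. The functions $e^{2\pi i\langle\xi,u\rangle}$, $\xi\in\Lambda^*$, form the Fourier basis of $T^n$.

\begin{defn}
The torus $T^n$ is \emph{rational} if all the ratios $q_{ij}/q_{11}$ are rational, and \emph{irrational} otherwise. An immersion of $T^n$ into a sphere is \emph{homogeneous} if every translation of $T^n$ is induced by an isometry of the sphere.
\end{defn}

Thus a rational torus can be dilated so that $Q^{-1}$ is a rational matrix, that is, so that the inner product takes rational values on $V$.

\subsection{An algebraic criterion for minimality}

We use Takahashi's theorem \cite{Takahashi}: \emph{an isometric immersion $x$ of an $n$-manifold into a unit sphere is minimal if and only if $\Delta x=-nx$.} For tori this leads to the equation
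\begin{equation}\label{eq-frame}
\sum_{j=1}^N a_j\,\xi_j\xi_j^t=I_n,\qquad |\xi_j|=1,\quad a_j\geq0 .
\end{equation}
Taking traces shows that \eqref{eq-frame} implies $\sum a_j=n$. The next two lemmas are well known (cf.\ \cite{LWX1}).

\begin{lemma}\label{lem-suff}
Suppose that \eqref{eq-frame} holds with $\xi_1,\dots,\xi_N\in V$. Choose a positive integer $\mu$ with $\mu\xi_j\in\Lambda^*$ for all $j$. Then
\[
x(u)=\Big(\sqrt{a_j/n}\;e^{2\pi i\mu\langle\xi_j,u\rangle}\Big)_{1\le j\le N}\in\C^N
\]
is a homogeneous minimal immersion of $T^n$ into $\Sp^{2N-1}$ with induced metric $\frac{4\pi^2\mu^2}{n}|du|^2$.
\end{lemma}

\begin{proof}
The map $x$ is $\Lambda$-periodic, $|x|^2=\sum a_j/n=1$, and
\[
|dx|^2=\frac{4\pi^2\mu^2}{n}\sum_j a_j\langle\xi_j,du\rangle^2=\frac{4\pi^2\mu^2}{n}|du|^2 .
\]
Since $|\xi_j|=1$, the Laplacian of this metric satisfies $\Delta x=-nx$. A translation of $T^n$ multiplies each coordinate of $x$ by a constant of modulus one, so $x$ is homogeneous.
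\end{proof}

The converse is needed only in Section~\ref{sec-deg}. After rescaling $\Lambda$, the metric of any flat torus can be written as $\frac{4\pi^2}{n}|du|^2$.

\begin{lemma}\label{lem-nec}
Suppose that $\big(T^n,\frac{4\pi^2}{n}|du|^2\big)$ has a minimal isometric immersion $x$ into $\Sp^m$. Let $\pm\xi_1,\dots,\pm\xi_N$ be the unit vectors of $\Lambda^*$. Then \eqref{eq-frame} holds for some $a_j\ge0$.
\end{lemma}

\begin{proof}
Since $\Delta x=-nx$, we have $x=\sum_j\big(z_je^{2\pi i\langle\xi_j,u\rangle}+\bar z_je^{-2\pi i\langle\xi_j,u\rangle}\big)$ with $z_j\in\C^{m+1}$. For $w\in\R^n$, average the equation $|dx(w)|^2=\frac{4\pi^2}{n}|w|^2$ over $T^n$. Parseval's identity gives $\sum_j 2n|z_j|^2\langle\xi_j,w\rangle^2=|w|^2$, so we may take $a_j=2n|z_j|^2$.
\end{proof}

\section{Explicit immersions of rational flat $n$-tori}\label{sec-rat}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
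Dilate the torus so that the inner product is rational on $V$. The Gram--Schmidt process, without normalization, gives an orthogonal basis $v_1,\dots,v_n$ of $\R^n$ contained in $V$. A second dilation, which divides all inner products on $V$ by the rational number $|v_1|^2$, makes $|v_1|=1$. For $2\le k\le n$, replace $v_k$ by a rational multiple so that $t_k=|v_k|$ lies in $[1,1+\frac1n]$. Put
\[
\xi_k^{\pm}=\frac{(t_k^2-1)\,v_1\pm2v_k}{t_k^2+1},\qquad
\varepsilon_k=\Big(\frac{t_k^2-1}{2t_k}\Big)^2 .
\]
The vectors $\xi_k^\pm$ lie in $V$ because $t_k^2\in\Q$. They have length one because $(t_k^2-1)^2+4t_k^2=(t_k^2+1)^2$.

We have $1+\varepsilon_k=(t_k^2+1)^2/(4t_k^2)$, and the mixed terms in $\xi_k^+(\xi_k^+)^t+\xi_k^-(\xi_k^-)^t$ cancel. Hence
\[
\frac{1+\varepsilon_k}{2}\Big(\xi_k^+(\xi_k^+)^t+\xi_k^-(\xi_k^-)^t\Big)
=\varepsilon_k\,v_1v_1^t+\frac{v_kv_k^t}{t_k^2}.
\]
As $v_1,v_2/t_2,\dots,v_n/t_n$ is an orthonormal basis, summing over $k$ gives
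\begin{equation}\label{eq-key}
\Big(1-\sum_{k=2}^n\varepsilon_k\Big)v_1v_1^t
+\sum_{k=2}^n\frac{1+\varepsilon_k}{2}\Big(\xi_k^+(\xi_k^+)^t+\xi_k^-(\xi_k^-)^t\Big)=I_n .
\end{equation}
The first coefficient is positive, since $\varepsilon_k=(t_k-1)^2\big(\frac{t_k+1}{2t_k}\big)^2\leq\frac1{n^2}$. So \eqref{eq-key} is a solution of \eqref{eq-frame} with $N=2n-1$ vectors of $V$, and Lemma~\ref{lem-suff} gives the required immersion into $\Sp^{4n-3}$.
\end{proof}

\begin{example}
The rescaling of the $v_k$ serves only to ensure $\sum\varepsilon_k\le1$. If $\Lambda^*$ has an orthogonal basis with $|v_k|^2=k$ for $k=1,2,3$, then $\varepsilon_2=\frac18$ and $\varepsilon_3=\frac13$, so no rescaling is needed. With $\mu=6$ and $\theta_k=2\pi\langle v_k,u\rangle$, we obtain the minimal immersion
\[
\Big(\sqrt{\tfrac{13}{72}}\,e^{6i\theta_1},\ \tfrac{\sqrt3}{4}e^{i(2\theta_1+4\theta_2)},\ \tfrac{\sqrt3}{4}e^{i(2\theta_1-4\theta_2)},\ \tfrac{\sqrt2}{3}e^{3i(\theta_1+\theta_3)},\ \tfrac{\sqrt2}{3}e^{3i(\theta_1-\theta_3)}\Big)
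\]
into $\Sp^9$. Its induced metric is $12\,d\theta_1^2+6\,d\theta_2^2+4\,d\theta_3^2$.
\end{example}

For $n\ge5$, a better choice of basis lowers the target dimension. We use Meyer's theorem \cite[Chapter IV, \S3.2]{Serre}: \emph{a nondegenerate indefinite quadratic form over $\Q$ in at least five variables has a nontrivial rational zero.}

\begin{proposition}\label{prop-meyer}
Theorem~\ref{thm-1} also holds with $\Sp^{2n+5}$ in place of $\Sp^{4n-3}$.
\end{proposition}

\begin{proof}
We may assume $n\ge5$, since otherwise $4n-3\leq 2n+5$. Let the inner product be rational on $V$, and let $W\subset V$ be a $\Q$-subspace of dimension at least $4$. The form $|w|^2-s^2$ on $W\oplus\Q$ has a nontrivial zero $(w,s)$. Necessarily $s\neq0$, so $W$ contains the unit vector $w/s$. Applying this to successive orthogonal complements, we may take $v_1,\dots,v_{n-3}$ of length one in the proof of Theorem~\ref{thm-1}. For $2\le k\leq n-3$ we then have $\xi_k^\pm=\pm v_k$, and the two corresponding terms of \eqref{eq-key} combine into one. This leaves $N=(n-3)+6=n+3$ terms.
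\end{proof}

\section{An irrational minimal flat $n$-torus}\label{sec-irr}

If the first coefficient in \eqref{eq-key} vanishes, the common axis need not contain a unit vector of $V$. This leaves room for irrational tori, whose existence was first shown in \cite{LWX}.

\begin{example}\label{ex-irr}
Let $n\geq3$ and $c=(5-\sqrt{13})/12\in(0,\frac14)$. Then $12c^2-10c+1=0$, or equivalently
\begin{equation}\label{eq-c}
\frac{c}{1-c}+\frac{4c}{1-4c}=1 .
\end{equation}
Let $\Lambda^*$ have an orthogonal basis $v_1,\dots,v_n$ with squared lengths $c,\,1-c,\,1-4c,\,1,\dots,1$. Take the unit vectors
\[
v_1\pm v_2,\qquad 2v_1\pm v_3,\qquad v_k\quad(4\le k\le n),
\]
with the respective weights $\frac1{2(1-c)}$, $\frac1{2(1-4c)}$ and $1$. In the orthonormal basis $\{v_k/|v_k|\}$, the sum in \eqref{eq-frame} is diagonal. Its first entry is the left side of \eqref{eq-c}, and the other entries equal $1$. By Lemma~\ref{lem-suff}, a dilate of $\R^n/\Lambda$ has a minimal isometric immersion into $\Sp^{2n+1}$. This torus is irrational, because $q_{22}/q_{11}=c/(1-c)\notin\Q$.
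\end{example}

\section{Deformations and the irrationality degree}\label{sec-deg}

Throughout this section $T^n$ has a minimal isometric immersion into a sphere. We normalize $\Lambda$ and choose $\xi_j$, $a_j$ as in Lemma~\ref{lem-nec}. This normalization does not change the field $K$. The space $\Sym_n$ of real symmetric matrices has dimension $n(n+1)/2$ and carries the inner product $\langle X,M\rangle=\tr(XM)$.

\subsection{Deformation to a homogeneous immersion}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Put $\theta_j=2\pi\langle\xi_j,u\rangle$. The entries of $\Theta=(\cos\theta_1,\sin\theta_1,\dots,\cos\theta_N,\sin\theta_N)$ form a basis of the eigenspace for the eigenvalue $n$. By Takahashi's theorem, the minimal isometric immersions into $\Sp^{2N-1}$ are exactly the maps $\Theta A$, where $A$ is a $2N\times2N$ matrix such that $S=AA^t$ satisfies
\[
\Theta S\,\Theta^t=1,\qquad d\Theta\, S\,d\Theta^t=\frac{4\pi^2}{n}|du|^2 .
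\]
These conditions on $S$ are preserved by convex combinations.

By Carath\'eodory's theorem for cones, a nonnegative combination of vectors can be rewritten as a nonnegative combination of a linearly independent subset of them. So we may assume that at most $n(n+1)/2$ of the $a_j$ in \eqref{eq-frame} are nonzero. Lemma~\ref{lem-suff} with $\mu=1$ then gives a homogeneous minimal isometric immersion $\Theta B$, where $B$ is a nonnegative diagonal matrix of rank at most $n^2+n$. Write $x=\Theta A$, and take a polar decomposition $A=(AA^t)^{1/2}O$ with $O$ orthogonal. Then
\[
x_\tau=\Theta\big((1-\tau)AA^t+\tau B^2\big)^{1/2}O,\qquad 0\leq\tau\leq1,
\]
is the required homotopy from $x$ to $\Theta BO$.
\end{proof}

\subsection{Bounds for the irrationality degree}

The following lemma is a form of B\'ezout's inequality. Proving such inequalities by counting polynomials of bounded degree is a known technique; see \cite{Wooley,BSVX}.

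\begin{lemma}\label{lem-count}
Let $F_1,\dots,F_s\in\Q[y_1,\dots,y_s]$ have degree at most $d$, where $d\ge1$. Let $\alpha\in\R^s$ be a common zero at which the Jacobian matrix $J$ of $F=(F_1,\dots,F_s)$ is invertible. Then $[\Q(\alpha):\Q]\leq d^s$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_r\in\Q[y]$ be polynomials whose values at $\alpha$ are linearly independent over $\Q$, and let $e$ bound their degrees. We claim that the products $h_iF^\beta=h_iF_1^{\beta_1}\cdots F_s^{\beta_s}$ are linearly independent over $\Q$.

A nontrivial relation can be written as $\sum_\beta g_\beta F^\beta=0$, where $\beta$ runs over a nonempty finite set and each $g_\beta$ is a nontrivial rational combination of the $h_i$. In particular $g_\beta(\alpha)\neq0$. Let $\nu$ be the least value of $|\beta|$ that occurs. For $w\in\R^s$ substitute $y=\alpha+\tau J^{-1}w$, so that $F(y)=\tau w+O(\tau^2)$. Dividing the relation by $\tau^\nu$ and letting $\tau\to0$ gives $\sum_{|\beta|=\nu}g_\beta(\alpha)w^\beta=0$ for all $w$. This is impossible, and the claim follows.

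The products with $|\beta|\leq l$ have degree at most $dl+e$. Therefore
\[
r\binom{l+s}{s}\leq\binom{dl+e+s}{s},
\]
and letting $l\to\infty$ gives $r\leq d^s$. Thus the integral domain $\Q[\alpha]$ has dimension at most $d^s$ over $\Q$. Being finite-dimensional, it is a field, so it equals $\Q(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
In terms of the integer vectors $Y_j=L\xi_j$, equation \eqref{eq-frame} reads
\[
\sum_j a_jY_jY_j^t=Q,\qquad \langle Y_jY_j^t,Q^{-1}\rangle=1 .
\]
Consider the affine spaces
\[
\mathcal A=\Big\{\sum_j b_jY_jY_j^t \Bigm| b_j\in\R,\ \sum_j b_j=n\Big\},\qquad
\mathcal B=\big\{M\in\Sym_n \bigm| \langle Y_jY_j^t,M\rangle=1\text{ for all }j\big\}.
\]
Both are defined over $\Q$, and
\begin{equation}\label{eq-pair}
Q\in\mathcal A,\qquad Q^{-1}\in\mathcal B,\qquad \langle X,M\rangle=n\quad\text{for all }X\in\mathcal A,\ M\in\mathcal B .
\end{equation}
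If $E$ is the linear span of the $Y_jY_j^t$, then $\mathcal A=\{X\in E\mid\langle X,Q^{-1}\rangle=n\}$ and $\mathcal B=Q^{-1}+E^\perp$. Hence
\[
\dim\mathcal A+\dim\mathcal B=\frac{n(n+1)}2-1=\frac{(n-1)(n+2)}{2}=:D .
\]

Let $(\mathcal C,P)$ be one of the pairs $(\mathcal A,Q)$, $(\mathcal B,Q^{-1})$, chosen so that $s=\dim\mathcal C\leq\lfloor D/2\rfloor$. Parametrize $\mathcal C$ as $C_0+y_1C_1+\dots+y_sC_s$ with rational matrices $C_i$, and let $\alpha$ be the parameter of $P$. The entries of $P$ and $P^{-1}$ lie in $\Q(\alpha)$, so $K\subset\Q(\alpha)$. If $s=0$, then $K=\Q$ and we are done.

Otherwise let $H\neq0$ be tangent to $\mathcal C$, and put $R=P^{-1/2}HP^{-1/2}$. This is a nonzero symmetric matrix, and $\tr R=\langle H,P^{-1}\rangle=0$ by \eqref{eq-pair}. Therefore
\[
\det(P+\tau H)=\det P\cdot\det(I_n+\tau R)=\det P\cdot\Big(1-\frac{\tau^2}{2}\tr(R^2)+O(\tau^3)\Big).
\]
So $\alpha$ is a critical point of the rational polynomial $\det(C_0+\sum y_iC_i)$, and the Hessian at $\alpha$ is negative definite. Applying Lemma~\ref{lem-count} to the $s$ partial derivatives, which have degree at most $n-1$, gives $[K:\Q]\leq(n-1)^s\leq(n-1)^{\lfloor D/2\rfloor}$.
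\end{proof}

One can also use $\mathcal A$ and $\mathcal B$ at the same time. The equations $XM=I_n$, $X\in E$, $M\in\mathcal B$ are known in statistics as the likelihood equations of a linear concentration model \cite{SU}. We symmetrize them as is done in semidefinite programming \cite{AHO}.

\begin{proposition}\label{prop-two}
In Theorem~\ref{thm-2} one also has $[K:\Q]\leq2^{(n-1)(n+2)/2}$. For $n\geq6$ this is strictly smaller than the bound stated there.
\end{proposition}

\begin{proof}
By \eqref{eq-pair}, the map $(X,M)\mapsto XM+MX-2I_n$ sends $\mathcal A\times\mathcal B$ into the space of traceless symmetric matrices. Both spaces have dimension $D$. The map is defined over $\Q$, has degree at most $2$, and vanishes at $(Q,Q^{-1})$.

Let $(H,G)$ lie in the kernel of its differential at this point, and put $Z=H+QGQ$. Then
\[
ZQ^{-1}+Q^{-1}Z=HQ^{-1}+Q^{-1}H+QG+GQ=0 .
\]
In an orthonormal eigenbasis of $Q$, with eigenvalues $\lambda_i>0$, this says $(\lambda_i^{-1}+\lambda_j^{-1})Z_{ij}=0$. Hence $Z=0$. Since $H\in E$ and $G\in E^\perp$, it follows that
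\[
0=\langle H,G\rangle=-\tr\big((Q^{1/2}GQ^{1/2})^2\big).
\]
So $G=0$ and $H=0$, and Lemma~\ref{lem-count} gives $[K:\Q]\leq2^D$. For $n\geq6$ we have $D\geq20$, and then $2^D<5^{(D-1)/2}\leq(n-1)^{\lfloor D/2\rfloor}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHO} F. Alizadeh, J.-P. A. Haeberly, M. L. Overton, \emph{Primal-dual interior-point methods for semidefinite programming: convergence rates, stability and numerical results}, SIAM J. Optim. 8 (1998), 746--768.

\bibitem{BSVX} M. Bafna, M. Sudan, S. Velusamy, D. Xiang, \emph{Elementary analysis of isolated zeroes of a polynomial system}, arXiv:2102.00602.

\bibitem{Bryant} R. L. Bryant, \emph{Minimal surfaces of constant curvature in $S^n$}, Trans. Amer. Math. Soc. 290 (1985), 259--271.

\bibitem{CHY} Z. Cheng, Y. Hu, D. Yu, \emph{Optimal rational spherical designs on the circle and explicit rational designs in higher dimensions}, arXiv:2611.10702.

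\bibitem{dCW} M. P. do Carmo, N. R. Wallach, \emph{Minimal immersions of spheres into spheres}, Ann. of Math. 93 (1971), 43--62.

\bibitem{Kenmotsu} K. Kenmotsu, \emph{On minimal immersions of $R^2$ into $S^N$}, J. Math. Soc. Japan 28 (1976), 182--191.

\bibitem{LZ} F. Li, Y. Zhao, \emph{Flat minimal tori and Lu's second-gap conjecture}, arXiv:2606.30432.

\bibitem{LWX1} Y. L\"u, P. Wang, Z. Xie, \emph{Classification of minimal immersions of conformally flat $3$-tori and $4$-tori in spheres by the first eigenfunctions}, arXiv:2212.02368.

\bibitem{LWX} Y. L\"u, P. Wang, Z. Xie, \emph{Minimal isometric immersions of flat $n$-tori into spheres}, arXiv:2504.13064.

\bibitem{Moore} J. D. Moore, \emph{Isometric immersions of space forms in space forms}, Pacific J. Math. 40 (1972), 157--166.

\bibitem{Serre} J.-P. Serre, \emph{A Course in Arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

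\bibitem{SU} B. Sturmfels, C. Uhler, \emph{Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry}, Ann. Inst. Statist. Math. 62 (2010), 603--638.

\bibitem{Takahashi} T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc. Japan 18 (1966), 380--385.

\bibitem{Wooley} T. D. Wooley, \emph{A note on simultaneous congruences}, J. Number Theory 58 (1996), 288--297.

\bibitem{Yakovlev} G. Yakovlev, \emph{The existence of non-equivariant Gromov tori}, arXiv:2608.14688.

\end{thebibliography}
\end{document}
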